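\documentclass[10pt, a4paper]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Rtn}{\mathbf{R}^{2n}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dv}{\mathop{\mathrm{div}}\nolimits}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\renewcommand{\Re}{\mathop{\mathbf{Re}}\nolimits}
\renewcommand{\Im}{\mathop{\mathbf{Im}}\nolimits}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Regularizing a Special Lagrangian Intersection \\
by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $M_1$ and $M_2$ be special Lagrangian submanifolds with boundary
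in $\Rtn$, $n \geq 3$, with a single, transverse intersection that
satisfies the angle criterion. Butscher proved that $M_1 \cup M_2$ is a
limit of smooth minimal Lagrangian submanifolds whose boundaries lie on
small perturbations of a given symplectic scaffold. This paper gives a
short proof of his theorem. After a Lawlor neck has been glued in, the
correction is found by the contraction principle from an explicit
polynomial system. The one global estimate that is needed follows from
the maximum principle, with $|x|^{-1/2}$ as a barrier. The resulting
submanifolds are embedded and have the same phase as $M_1$ and $M_2$.
\end{abstract}

\tableofcontents

\section{Introduction}

Identify $\Rtn$ with $\C^n$, write $J$ for multiplication by $\mi$, and
put $\omega(X,Y) = \langle JX, Y \rangle$ and $\dif z = \dif z^1 \wedge
\cdots \wedge \dif z^n$. An $n$-dimensional submanifold $M$ is
\emph{special Lagrangian} if
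\[
    \omega|_M = 0 \qquad \mbox{and} \qquad \Im \dif z|_M = 0 \, .
\]
It is then oriented and calibrated by $\Re \dif z$, and is therefore
minimal, as Harvey and Lawson showed in \cite{hl}. The most elementary
singularity of such objects is a transverse crossing of two smooth
sheets. Lawlor \cite{lawlor} found explicit necks that resolve the
crossing when the sheets are planes satisfying an angle criterion, and it
is natural to ask whether these necks also resolve the crossing of two
curved sheets.

Butscher \cite{butscher} answered this question for submanifolds with
boundary in $\Rtn$. Closed submanifolds of Calabi-Yau manifolds were
treated by Y.-I.~Lee \cite{ylee} and D.~Lee \cite{dlee}, and by Joyce
\cite{joyce3, joyce5} within a general theory of conical singularities.
The main difficulty in \cite{butscher} is that the Neumann Laplacian of
the glued submanifold has an eigenvalue tending to zero. It is overcome by
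bounding the next eigenvalue, approximating the first eigenfunction and
adding two parameters to the problem. Pacini \cite{pacini2} later
streamlined the gluing for submanifolds of $\C^n$ with asymptotically
conical ends. There a decay condition at infinity removes the approximate
kernel, and the uniform estimates come from the theory of weighted Sobolev
spaces developed in \cite{pacini1}. These proofs also require Lagrangian
neighbourhoods that remain under control as the neck shrinks.

The purpose of this paper is to prove Butscher's theorem with no
eigenvalue estimates, no Sobolev inequalities, no Fredholm theory on
noncompact manifolds and no appeal to the Lagrangian neighbourhood
theorem. The inputs are Lawlor's explicit examples and the classical
theory of the Dirichlet problem. Submanifolds will be smooth and embedded,
and a \emph{submanifold with boundary} is compact and smooth up to its
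boundary. The boundary is constrained by means of the following notion
from \cite{butscher}.

\begin{defn}
Let $Z$ be the inward unit conormal of $\partial M$ in $M$. A submanifold
$W \subset \Rtn$ is a \emph{scaffold} for $M$ if it contains $\partial M$,
has trivial normal bundle, and satisfies $\omega(Z, \xi) = 0$ for all
$x \in \partial M$ and $\xi \in T_x W$.
\end{defn}

\begin{mainthm}
Let $n \geq 3$, and let $M_1, M_2 \subset \Rtn$ be special Lagrangian
submanifolds with boundary which meet only at one interior point $p$.
Assume that their tangent planes at $p$ are transverse and satisfy the
angle criterion stated below. Let $W$ be a symplectic scaffold of
codimension two for $M = M_1 \cup M_2$. Then for every small $\alpha > 0$
there are a smooth, embedded, special Lagrangian submanifold with boundary
$M_\alpha$ and a symplectic submanifold $W_\alpha$ of codimension two
with the following properties as $\alpha \to 0$.
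\begin{enumerate}
    \item $M_\alpha \to M$ in Hausdorff distance and as currents. Away
    from $p$ the convergence is smooth up to the boundary.
    \item $W_\alpha \to W$ smoothly: $W_\alpha = \Psi_\alpha(W)$ for
    diffeomorphisms $\Psi_\alpha$ of $\Rtn$ that are supported in a
    fixed compact set and tend to the identity in $C^\infty$.
    \item $\partial M_\alpha \subset W_\alpha$, and indeed $W_\alpha$ is
    a scaffold for $M_\alpha$.
\end{enumerate}
\end{mainthm}

\noindent \textsc{Remarks:} (1) This contains the Main Theorem of
\cite{butscher}, which asks only that $M_\alpha$ be minimal Lagrangian
and that $W_\alpha$ contain $\partial M_\alpha$. (2) The two proofs use
the freedom to move $W$ differently. Butscher's construction takes
$W_\alpha$ from a one-parameter family chosen in advance, a feature that
is not part of his statement, and it lets the phase of $M_\alpha$ vary.
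Here the phase is fixed and $W_\alpha$ is chosen last. (3) The hypothesis
$n \geq 3$ is used in the decay of the neck and in the barrier inequality
\eqref{eqn:barrier}. Nothing is claimed for $n = 2$. \medskip

Place $p$ at the origin and write $P_i = T_0 M_i$. The \emph{angle
criterion} requires that, after a unitary change of coordinates,
\begin{equation} \label{eqn:angle}
    P_1 = \R^n, \qquad
    P_2 = \mathrm{diag}(\me^{\mi\theta_1}, \ldots, \me^{\mi\theta_n})
    \, \R^n, \qquad
    \theta_k \in (0,\pi), \qquad \sum_k \theta_k = \pi \, .
\end{equation}
The further normalization of the $\theta_k$ made in \cite{butscher} is not
needed. Since $P_1$ is special Lagrangian, the change of coordinates has
determinant $\pm 1$ and preserves the special Lagrangian equations. Thus
\eqref{eqn:angle} will be assumed from now on.

\section{Preliminaries}

\subsection{Outline of the Proof}

The neck is kept at unit size and $M$ is magnified. Joining them gives a
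Lagrangian submanifold $L$ that is nearly special and avoids the open unit
ball (Section 3). Apart from the choice of scales, this is Butscher's
construction. The graph of a normal field $Jv$ over $L$ is special
Lagrangian if $v$ solves an explicit system of the form
\[
    v + q(v) = \nabla u \, , \qquad \dv v + Q(v) = 0 \, ,
\]
whose linear part is essentially $\Delta u = 0$ (Section 2.2). The
boundary condition imposed is $u = 0$. Because $L$ is nearly minimal,
$|x|^{-1/2}$ is strictly superharmonic on the whole of $L$, and this
bounds the inverse of $\Delta$ uniformly (Section 4). The contraction
principle then solves the system, and the scaffold is moved to fit the new
boundary (Section 5).

Each ingredient has precedents. A weight with exponent in $(2-n,0)$ and an
outer condition that removes the approximate kernel are used by Pacini
\cite{pacini2}, whose approach is the closest to this one. Dimler and Gaia
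\cite{dg} impose conditions of Dirichlet type on the potential in their
bridge principle for special Lagrangian cones. Powers of the distance are
familiar barriers in gluing problems, see for example \cite{mp}, and the
computation of their Laplacian on a submanifold is the one behind the mean
value inequality \cite{ms}. Proposition \ref{prop:graph} writes out in
closed form the neighbourhood that Weinstein's theorem \cite{weinstein}
associates with the normal planes, and its linearization is McLean's
\cite{mclean}. The simplification comes from the fact that one barrier and
one pair of formulae are valid on all of $L$, so that no inverses and no
neighbourhoods have to be patched together.

\subsection{The Equations of a Normal Graph}

Let $L \subset \Rtn$ be an oriented Lagrangian submanifold with
Levi-Civita connection $\nabla$, second fundamental form $A$ and mean
curvature vector $H = \tr A$. Its Lagrangian angle $\theta_L$ is defined
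by $\dif z|_L = \me^{\mi\theta_L} \Vol_L$. Since $J$ exchanges the tangent
and normal spaces, $S(X,Y) = JA(X,Y)$ is tangent to $L$. Differentiating
$\langle JX, Y \rangle = 0$ for tangent fields $X, Y$ shows that $\langle
S(\cdot,\cdot), \cdot \rangle$ is totally symmetric. For a tangent vector
field $v$ define
\[
    F_v(x) = x + Jv(x) \, , \qquad q(v) = \tfrac12 S(v,v) \, , \qquad
    E_v = S(v, \cdot) + \mi \nabla v \in
    \mathrm{End}(TL \otimes \C) \, .
\]

\begin{prop} \label{prop:graph}
If $v$ is $C^1$, then $F_v^* \dif z = \me^{\mi\theta_L} \det(I + E_v) \,
\Vol_L$. If $v$ is $C^2$, then $F_v^* \omega = - \dif \big( v + q(v)
\big)^\flat$, where $\flat$ denotes the dual one-form.
\end{prop}

\begin{proof}
Regard $v$ as a map $L \to \Rtn$, so that $\dif v(X) = \nabla_X v +
A(X,v)$. Then
\[
    \dif F_v(X) = X + J \dif v(X) = X + S(v,X) + J \nabla_X v \, .
\]
This equals $(I + E_v)X$ under the complex isomorphism $T_xL \otimes \C
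\to \C^n$, $X + \mi Y \mapsto X + JY$, which proves the first formula.
Next,
\[
    F_v^*\omega(X,Y) = \langle X, \nabla_Y v \rangle - \langle \nabla_X
    v, Y \rangle + \omega \big( \dif v(X), \dif v(Y) \big) \, ,
\]
that is, $F_v^* \omega = -\dif v^\flat + v^*\omega$. Now $\omega = \dif
\lambda$ with $\lambda_z = \frac12 \omega(z, \cdot)$, and
\[
    v^*\lambda(X) = \tfrac12 \langle Jv, A(X,v) \rangle
    = -\tfrac12 \langle v, S(X,v) \rangle = - \langle q(v), X \rangle \, .
\]
Hence $v^*\omega = -\dif \, q(v)^\flat$.
\end{proof}

Since $\Im \tr E_v = \dv v$, the first formula gives $F_v^* \Im \dif z =
(\dv v + Q(v)) \Vol_L$ with
\begin{equation} \label{eqn:Q}
    Q(v) = \Im \big[ \det(I + E_v) - 1 - \tr E_v \big]
    + \Im \big[ (\me^{\mi\theta_L} - 1) \det(I + E_v) \big] \, .
\end{equation}
A smooth immersion $F_v$ is therefore special Lagrangian as soon as there
is a function $u$ with
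\begin{equation} \label{eqn:system}
    v + q(v) = \nabla u \, , \qquad \dv v + Q(v) = 0 \, .
\end{equation}

\subsection{The Dirichlet Problem}

Fix $\beta \in (0,1)$ and write $\Delta = \dv \nabla$. Let $D$ denote
either the open unit ball of $\R^n$ or its upper half together with the
flat face. The following classical facts will be used; see
\cite[Chapters 3, 6 and 17]{gt} and \cite[Theorem 11.1]{adn}.

\medskip \noindent \textsc{Fact 1:} On a compact Riemannian manifold with
boundary and without closed components, a subharmonic function attains its
maximum on the boundary. For each $f \in C^{0,\beta}$ there is a unique
$u = Gf \in C^{2,\beta}$ that vanishes on the boundary and satisfies
$\Delta u = f$.

\medskip \noindent \textsc{Fact 2:} Let $u \in C^{2,\beta}(D)$ vanish on
the flat face, if there is one. If $\mathcal{L}$ is a linear elliptic
operator of second order, then $|u|_{C^{2,\beta}(\frac12 D)} \leq C
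(|\mathcal{L}u|_{C^{0,\beta}(D)} + |u|_{C^0(D)})$, where $C$ depends only
on $n$, $\beta$, the ellipticity constant and the $C^{0,\beta}$ norms of
the coefficients.

\medskip \noindent \textsc{Fact 3:} Let such a function $u$ solve
$\mathcal{F}(y, \partial u, \partial^2 u) = 0$, where $\mathcal{F}$ is
smooth and elliptic near a compact set containing all values of $(y,
\partial u, \partial^2 u)$. Then $u$ is smooth on $\frac12 D$, and each of
its $C^k$ norms there is bounded in terms of $\mathcal{F}$, the compact
set and $|u|_{C^{2,\beta}(D)}$.

\section{The Approximate Solution}

\subsection{The Lawlor Neck}

Given $a_1, \ldots, a_n > 0$, let $\Pi(s) = s^{-2} \big( \prod_k (1 + a_k
s^2) - 1 \big)$ and
\[
    \psi_k(s) = \int_{-\infty}^s \frac{a_k \, \dif \sigma}{(1 + a_k
    \sigma^2) \sqrt{\Pi(\sigma)}} \, , \qquad
    z_k(s) = \me^{\mi \psi_k(s)} \sqrt{a_k^{-1} + s^2} \, .
\]

\begin{thm}[Lawlor \cite{lawlor}; see also \cite{harvey, joyce5}]
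For any angles as in \eqref{eqn:angle}, the $a_k$ can be chosen so that
$\psi_k(+\infty) = \theta_k$ for all $k$. The set
\[
    N = \big\{ (z_1(s) \mu_1, \ldots, z_n(s) \mu_n) : s \in \R, \ \mu \in
    \mathbf{S}^{n-1} \big\}
\]
is a properly embedded special Lagrangian copy of $\R \times
\mathbf{S}^{n-1}$.
\end{thm}

For a function $h$ on an open subset of $P_i$, let $\Gamma(h)$ be the
Lagrangian graph $\{ y + J \nabla h(y) \}$.

\begin{lemma} \label{lemma:ends}
The neck $N$ is the disjoint union of a compact set $K$ and two graphs
$\Gamma(g_i)$ over $\{ y \in P_i : |y| > R_0 \}$, where $|\nabla^k g_i|
\leq C_k |y|^{2-n-k}$ for all $k \geq 0$.
\end{lemma}

\begin{proof}
Since $z_k(-s) = \me^{\mi\theta_k} \overline{z_k(s)}$, an antilinear
isometry exchanges the two ends and the two planes. It is thus enough to
let $s \to -\infty$. In terms of $t = -1/s$, the function $\psi_k$ is
$t^n$ times a function smooth at $t = 0$. So the points of this end have
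the form $y + J\xi$ with $y = t^{-1} b(t) \mu$ and $\xi = t^{n-1} \tilde
b(t) \mu$, where $b$ and $\tilde b$ are real diagonal matrices, smooth at
$t = 0$, and $b(0) = I$. The map $(t,\mu) \mapsto (1/|y|, y/|y|)$ extends
smoothly across $t = 0$, where it is the identity and has invertible
differential. Hence $\xi$ is $|y|^{1-n}$ times a smooth function of
$(1/|y|, y/|y|)$, and $|\nabla^k \xi| \leq C_k |y|^{1-n-k}$ for large
$|y|$. The form $\xi^\flat$ is closed because $N$ is Lagrangian. Therefore
$g_1(y) = -\int_1^\infty \langle \xi(\sigma y), y \rangle \, \dif \sigma$
has gradient $\xi$ and obeys the stated bounds.
\end{proof}

The neck has positive distance from the origin. Dilate it once and for all
so that $|x| \geq 1$ on $N$; Lemma \ref{lemma:ends} remains true.

\subsection{Construction of $L$}

Put $R = 1/\alpha$. From now on $R$ is large, and all constants are
independent of $R$.

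A neighbourhood of $0$ in $M_i$ is a graph $\Gamma(f_i)$ over a ball $\{
|y| < \delta \} \subset P_i$, where $f_i$ is smooth on the closed ball and
$f_i = O(|y|^3)$. Thus $|\nabla^k f_i| \leq C_k |y|^{3-k}$ for all $k$.
Let $M'$ be the compact set left when these two graphs are removed from
$M$. Fix a smooth function $\eta$ equal to $1$ on $(-\infty, 1]$ and to
$0$ on $[2, \infty)$. For $y \in P_i$ with $R_0 < |y| < \delta R^4$,
define
\[
    h_i(y) = \eta(|y|/R) \, g_i(y) + \big( 1 - \eta(|y|/R) \big) \, R^8
    f_i(R^{-4} y) \, .
\]
Since $n \geq 3$, the Leibniz rule gives
\begin{equation} \label{eqn:h}
    |\nabla^k h_i| \leq C_k \, |y|^{2-k} \big( |y|^{-3} + R^{-4} |y|
    \big) \qquad \mbox{for all } k \geq 0 \, .
\end{equation}

\begin{defn}
The \emph{approximate solution} is $L = K \cup \Gamma(h_1) \cup
\Gamma(h_2) \cup R^4 M'$. Its \emph{transition region} is the part of the
two graphs over $R \leq |y| \leq 2R$. The restriction of $|x|$ to $L$ is
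denoted by $r$.
\end{defn}

The set $L$ coincides with $N$ where $|x| < R$ and with $R^4 M$ where $|x|
> 3R$. Where $R/2 < |x| < 4R$ it consists of two graphs with $|\nabla h_i|
\leq C R^{-2}$, and these are disjoint because $P_1 \cap P_2 = \{0\}$.
Thus $L$ is a compact, embedded Lagrangian submanifold with boundary $R^4
\partial M$, and $r \geq 1$.

\subsection{Properties of $L$}

Outside the transition region $L$ is special Lagrangian. Inside it,
\eqref{eqn:h} gives $|\nabla^2 h_i| + R |\nabla^3 h_i| \leq C R^{-3}$. In
particular $\Re \dif z$ orients $L$. On the graphs one has $\theta_L =
\arg \det (I + \mi \nabla^2 h_i)$ and $|A| \leq C |\nabla^3 h_i|$.
Consequently $\theta_L$ and $H$ are supported in $\{ R \leq r \leq 3R \}$,
and
\begin{equation} \label{eqn:error}
    |\theta_L| + r |\nabla \theta_L| + r |H| \leq C R^{-3} \, .
\end{equation}
The only other property needed is that $L$ has bounded geometry at the
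scale $r$.

\begin{lemma} \label{lemma:charts}
There are constants $c \in (0,\frac12)$ and $C_k$ with the following
property. For each $x \in L$, with $\rho = |x|$, there is a
parametrization $\phi : D \to \rho^{-1} L$ of an open subset such that
\[
    \tfrac12 \leq |\phi| \leq 2 \, , \qquad |\phi|_{C^k(D)} \leq C_k \, ,
    \qquad |\phi(y) - \phi(y')| \geq c \, |y - y'| \, ,
\]
and $\rho \, \phi(\frac12 D)$ contains every $x' \in L$ with $|x - x'| < c
\rho$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a large constant, and suppose first that $\Lambda \leq
\rho \leq R^4/\Lambda$. By \eqref{eqn:h}, the part of $\rho^{-1}L$ in the
shell $\frac12 \leq |z| \leq 2$ lies in the graphs of the functions
$\rho^{-2} h_i(\rho \, \cdot)$ over $\frac14 \leq |y| \leq 2$, whose $C^k$
norms are at most $C_k/\Lambda$. Fix $\Lambda$ so large that these graphs
have small slope and are a definite distance apart. Then take for $\phi$
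the graph parametrization over a ball of fixed small radius centred at the
projection of $x/\rho$.

If $\rho \leq \Lambda$ or $\rho \geq R^4/\Lambda$, then in the same shell
$\rho^{-1}L$ coincides with $\rho^{-1} N$ or with $\rho^{-1} R^4 M$,
respectively. The dilation factor ranges over a compact subset of
$(0,\infty)$, and the point corresponding to $x$ ranges over a compact
subset of the fixed embedded manifold $N$ or $M \setminus \{0\}$. A finite
cover of this subset by small charts provides $\phi$, and a Lebesgue
number of the cover provides $c$.
\end{proof}

\section{Analysis of the Linearized Operator}

\subsection{The Weighted Norm}

Extend each tensor $T$ on $L$ by zero in the normal directions, so that it
takes values in a fixed Euclidean space. For $\tau \geq 0$ put
\[
    \Vert T \Vert_\tau = \sup_{x \in L} |x|^\tau |T(x)| +
    \sup_{0 < |x - x'| < c|x|} |x|^{\tau + \beta} \,
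    \frac{|T(x) - T(x')|}{|x - x'|^\beta} \, .
\]
The definition and the inequality $r \geq 1$ give
\begin{equation} \label{eqn:product}
    \Vert T \otimes T' \Vert_\tau \leq C \Vert T \Vert_\sigma \Vert T'
    \Vert_{\sigma'} \qquad \mbox{whenever } \tau \leq \sigma + \sigma'
    \, .
\end{equation}
By Lemma \ref{lemma:charts}, $|\nabla^k S| \leq C_k r^{-1-k}$ and $\Vert T
\Vert_\tau \leq C \sup r^\tau (|T| + r|\nabla T|)$. Together with
\eqref{eqn:error}, this yields
\begin{equation} \label{eqn:data}
    \Vert S \Vert_1 + \Vert \nabla S \Vert_2 \leq C \, , \qquad
    \Vert \me^{\mi\theta_L} - 1 \Vert_{5/2} \leq C R^{5/2} R^{-3} = C
    R^{-1/2} \, .
\end{equation}

\subsection{The Barrier and the Uniform Estimate}

\begin{prop} \label{prop:linear}
The manifold $L$ has no closed components, and for every $f \in
C^{0,\beta}(L)$ the solution $u = Gf$ of the Dirichlet problem satisfies
\[
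    \Vert u \Vert_{1/2} + \Vert \nabla u \Vert_{3/2} + \Vert \nabla^2 u
    \Vert_{5/2} \leq C \Vert f \Vert_{5/2} \, .
\]
\end{prop}

\begin{proof}
On any $n$-dimensional submanifold of Euclidean space, $\Delta r^2 = 2n +
2 \langle x, H \rangle$ and $|\nabla r| \leq 1$. By \eqref{eqn:error},
$r|H| \leq \frac14$ for large $R$. Since $n \geq 3$, it follows that
\begin{equation} \label{eqn:barrier}
    \Delta r^{-1/2} = \Big( -\frac n2 - \frac12 \langle x, H \rangle +
    \frac54 |\nabla r|^2 \Big) r^{-5/2} \leq -\frac18 \, r^{-5/2}
\end{equation}
everywhere on $L$. In particular $r^{-1/2}$ has no interior local minimum,
so no component of $L$ is closed and Fact 1 applies. The two functions
$\pm u - 8 \Vert f \Vert_{5/2} \, r^{-1/2}$ are subharmonic, and they are
nonpositive on $\partial L$. Hence
\[
    |u| \leq 8 \Vert f \Vert_{5/2} \, r^{-1/2} \, .
\]

Now take $x$, $\rho$ and $\phi$ as in Lemma \ref{lemma:charts}. In the
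metric induced by $\phi$, the function $\tilde u = u(\rho\phi)$ on $D$ has
Laplacian $\rho^2 f(\rho\phi)$, and it vanishes on the flat face if there
is one. The $C^{0,\beta}$ norm of this Laplacian and the supremum of
$|\tilde u|$ are both at most $C \rho^{-1/2} \Vert f \Vert_{5/2}$. The
metric is uniformly controlled, so Fact 2 gives $|\tilde
u|_{C^{2,\beta}(\frac12 D)} \leq C \rho^{-1/2} \Vert f \Vert_{5/2}$.
Undoing the scaling and taking the supremum over $x$ finishes the proof.
\end{proof}

\section{Solving the Nonlinear Problem}

\subsection{The Contraction}

Let $\mathcal{B}$ be the Banach space of $C^{1,\beta}$ tangent vector
fields on $L$, with no boundary condition and with the norm $\Vert v \Vert
= \Vert v \Vert_{3/2} + \Vert \nabla v \Vert_{5/2}$.

\begin{prop} \label{prop:solve}
For large $R$, the system \eqref{eqn:system} has a solution $v \in
\mathcal{B}$, $u \in C^{2,\beta}(L)$ with $u|_{\partial L} = 0$ and $\Vert
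v \Vert + \Vert u \Vert_{1/2} + \Vert \nabla u \Vert \leq C R^{-1/2}$.
\end{prop}

\begin{proof}
Define $\mathcal{T} : \mathcal{B} \to \mathcal{B}$ by
\[
    \mathcal{T}(v) = \nabla u - q(v) \, , \qquad \mbox{where} \quad
    u = G \big( \dv q(v) - Q(v) \big) \, .
\]
A fixed point satisfies the first equation of \eqref{eqn:system}, and
taking the divergence of that equation gives the second.

By \eqref{eqn:product} and \eqref{eqn:data}, $\Vert S(v,w) \Vert \leq C
\Vert v \Vert \Vert w \Vert$ and $\Vert E_v \Vert_{5/2} \leq C \Vert v
\Vert$. The first bracket in \eqref{eqn:Q} is a fixed polynomial in the
entries of $E_v$ with no constant or linear terms. The second is a fixed
polynomial multiplied by $\me^{\mi\theta_L} - 1$. Since $E_v$ is linear in
$v$, \eqref{eqn:product} and \eqref{eqn:data} give $\Vert Q(0)
\Vert_{5/2} \leq C R^{-1/2}$ and, for $\Vert v \Vert, \Vert w \Vert \leq
1$,
\[
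    \Vert q(v) - q(w) \Vert + \Vert Q(v) - Q(w) \Vert_{5/2} \leq C \big(
    R^{-1/2} + \Vert v \Vert + \Vert w \Vert \big) \Vert v - w \Vert \, .
\]
Proposition \ref{prop:linear} now provides a constant $C_*$ such that
\[
    \Vert \mathcal{T}(0) \Vert \leq C_* R^{-1/2} \, , \qquad
    \Vert \mathcal{T}(v) - \mathcal{T}(w) \Vert \leq C_* \big( R^{-1/2} +
    \Vert v \Vert + \Vert w \Vert \big) \Vert v - w \Vert \, .
\]
For large $R$, the map $\mathcal{T}$ therefore has Lipschitz constant at
most $\frac12$ on the closed ball of radius $2 C_* R^{-1/2}$ and sends
this ball into itself. So it has a fixed point there. The bound on $u$
follows from Proposition \ref{prop:linear}.
\end{proof}

\subsection{Proof of the Main Theorem}

Take $v$ and $u$ from Proposition \ref{prop:solve}, recall that $\alpha =
1/R$, and set $M_\alpha = \alpha^4 F_v(L)$. Note that $|v| + |E_v| \leq C
R^{-1/2}$ on $L$.

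\medskip \noindent \textsc{Regularity of $M_\alpha$} \medskip

On the open set $\{ w \in TL : |S||w| < \frac12 \}$, the fibre derivative
of $q$ has norm less than $\frac12$. So $w \mapsto w + q(w)$ has a smooth
inverse $V$ there, and $v = V(\nabla u)$. Substituting this into $\dv v +
Q(v) = 0$ gives a smooth scalar equation of second order for $u$.
Differentiating $v + q(v) = \nabla u$ gives
\[
    \big( I + S(v,\cdot) \big) \nabla v = \nabla^2 u - \tfrac12 (\nabla
    S)(v,v) \, .
\]
By this identity and \eqref{eqn:Q}, the derivative of the scalar equation
with respect to $\nabla^2 u$ differs from the trace by $O(R^{-1/2})$. The
equation is thus elliptic at $u$, and Fact 3 shows that $u$ and $v$ are
smooth up to the boundary. Since $I + E_v$ is invertible, $F_v$ is an
immersion, and it is special Lagrangian by Proposition \ref{prop:graph}.

\medskip \noindent \textsc{Embeddedness of $M_\alpha$} \medskip

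Suppose that $F_v(x) = F_v(x')$. Then $|x - x'| = |v(x) - v(x')| \leq C
R^{-1/2} < c|x|$. By Lemma \ref{lemma:charts}, the two points are joined
in $L$ by a path of length at most $C|x - x'|$. Since $|\dif v| = |E_v|
\leq C R^{-1/2}$, it follows that $|x - x'| \leq C R^{-1/2} |x - x'|$, and
so $x = x'$. As $L$ is compact, $F_v$ is an embedding.

\medskip \noindent \textsc{Convergence of $M_\alpha$} \medskip

Put $v_\alpha(x) = \alpha^4 v(\alpha^{-4} x)$ and $u_\alpha(x) = \alpha^8
u(\alpha^{-4} x)$. Then $M_\alpha$ is the graph of $J v_\alpha$ over
$\alpha^4 L$, which coincides with $M$ where $|x| > 3\alpha^3$. Since
$v_\alpha \to 0$ uniformly, $M_\alpha \to M$ in Hausdorff distance.

On each compact subset of $M \setminus \{0\}$, boundary points included,
$u_\alpha \to 0$ in $C^{2,\beta}$ by Proposition \ref{prop:solve}. The
system \eqref{eqn:system} is invariant under this rescaling, so $u_\alpha$
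solves the scalar equation associated with $M$, which does not depend on
$\alpha$. Fact 3 bounds all derivatives of $u_\alpha$ uniformly. Hence
$u_\alpha$ and $v_\alpha$ tend to zero smoothly on such subsets.

Finally, fix a small $\sigma > 0$. For small $\alpha$, the part of
$M_\alpha$ in $\{ |x| < \sigma \}$ lies over the union of $\alpha^4 K$ and
two graphs with $|y| < 2\sigma$, whose slopes are bounded by
\eqref{eqn:h}. Its volume is therefore at most $C\sigma^n$. Since $\sigma$
is arbitrary and both $M_\alpha$ and $M$ are oriented by $\Re \dif z$,
smooth convergence away from $0$ implies convergence as currents. This
proves (1).

\medskip \noindent \textsc{The scaffolds $W_\alpha$} \medskip

For $x \in \partial M$, let $Z_\alpha(x)$ be the inward unit conormal of
$M_\alpha$ at $x + J v_\alpha(x)$. By (1), $Z_\alpha \to Z$ smoothly. Let
$\pi : U \to \partial M$ be the nearest point projection on a tubular
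neighbourhood in $\Rtn$, chosen so small that $W \cap U$ is closed in $U$.
Fix $\chi \in C_c^\infty(U)$ equal to $1$ near $\partial M$, and define
\[
    \Psi_\alpha(z) = z + \chi(z) \Big( J v_\alpha(x) - \omega \big(
    Z_\alpha(x) - Z(x), \, z - x \big) \, J Z_\alpha(x) \Big) \, , \qquad
    x = \pi(z) \, .
\]
These maps are the identity outside the support of $\chi$ and tend to the
identity in $C^\infty$, so they are diffeomorphisms for small $\alpha$.
Only a fixed compact part of $W$ is moved, and nondegeneracy is an open
condition. Hence $W_\alpha = \Psi_\alpha(W)$ is symplectic for small
$\alpha$. This proves (2).

The submanifold $W_\alpha$ has trivial normal bundle because $W$ does, and
it contains $\Psi_\alpha(\partial M) = \partial M_\alpha$. It remains to
check that $\omega(Z_\alpha, \dif \Psi_\alpha(\xi)) = 0$ for $x \in
\partial M$ and $\xi \in T_x W$. If $\xi$ is tangent to $\partial M$, this
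holds because $M_\alpha$ is Lagrangian. If $\xi$ is orthogonal to
$\partial M$, then $\dif \pi(\xi) = 0$ and $\omega(Z,\xi) = 0$, so that
\[
    \dif \Psi_\alpha(\xi) = \xi - \omega(Z_\alpha, \xi) \, J Z_\alpha \, .
\]
The claim follows from $\omega(Z_\alpha, J Z_\alpha) = 1$. This proves (3)
and the Main Theorem. \hfill \qedsymbol

\end{document}
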